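\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}

\newcommand{\ex}{\mathbf{E}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{On the expected number of spanning trees in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ehrenm\"uller and Ru\'e (Adv.\ Appl.\ Math.\ 2016) found the expected number of spanning trees in a random series-parallel graph, and left open the same question for random planar graphs.
We answer it.
For a uniform labelled connected planar graph with $n$ vertices, the expectation is asymptotically $c\,n^{-1/2}\gamma^n$, where $c>0$ and $\gamma\approx 3.3019$ is defined by explicit equations.
We prove an analogous estimate for 2-connected planar graphs, and we determine the exponential growth rate for every edge density between 1 and 3.
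The proof starts from Mullin's formula for maps with a distinguished spanning tree, and adapts the method used by Noy, Requil\'e and Ru\'e for perfect matchings in cubic planar graphs.
\end{abstract}

%----------------------------------------------------
\section{Introduction}
%----------------------------------------------------

A spanning tree of a graph $G$ is a connected acyclic subgraph containing all the vertices, and we write $\tau(G)$ for the number of them.
This parameter goes back to Kirchhoff's work on electrical networks.
For a planar graph with $n$ vertices it is $O(5.29^n)$, as shown by Buchin and Schulz \cite{buchin}.
For random regular graphs its expectation is known precisely \cite{mckay,gkw}, thanks to the configuration model.

No such model is available for random planar graphs, whose study rests on enumeration.
Bender, Gao and Wormald \cite{bgw} counted labelled 2-connected planar graphs, and Gim\'enez and Noy \cite{gn} counted connected and arbitrary ones.
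Ehrenm\"uller and Ru\'e \cite{er} proved that the expected number of spanning trees in a random connected series-parallel graph grows like $2.084\ldots^n$, up to a constant factor.
In \cite[Section 7]{er} they raised the problem of extending this to planar graphs.
They also pointed out the obstacle: nothing was known about spanning trees in 3-connected planar graphs, which do not occur as components of series-parallel graphs.

More is known for maps.
Mullin \cite{mullin} found a product formula for the number of rooted planar maps with a distinguished spanning tree.
Bousquet-M\'elou and Courtiel \cite{bmc} studied spanning forests in regular maps, and Albenque, Fusy and Salvy \cite{afs} obtained the asymptotic number of 2-connected maps with a spanning tree, counted by edges.
These results count embeddings, and to our knowledge the problem for graphs has remained open.
Our main result solves it.
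All random graphs below are labelled and uniformly distributed in their class.

\begin{theorem}\label{th:connected}
Let $X_n$ be the number of spanning trees in a random connected planar graph with $n$ vertices. Then
$$
	\ex(X_n)\sim c\,n^{-1/2}\gamma^n,
$$
where $c>0$ is a constant and $\gamma\approx 3.3019$ is given explicitly in Section \ref{sec:results}.
\end{theorem}

The estimate has the same form for 2-connected graphs.

\begin{theorem}\label{th:blocks}
Let $Y_n$ be the number of spanning trees in a random 2-connected planar graph with $n$ vertices. Then
$$
	\ex(Y_n)\sim c'\,n^{-1/2}\delta^n,
$$
where $c'>0$ is a constant and $\delta\approx 3.3943$ is given explicitly in Section \ref{sec:results}.
\end{theorem}

We can also fix the edge density.
For $1<\mu<3$, the number of planar graphs with $n$ vertices and $\lfloor \mu n\rfloor$ edges is $(\lambda(\mu)+o(1))^n n!$, where $\lambda$ is the function computed in \cite{gn}.

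\begin{theorem}\label{th:density}
Let $1<\mu<3$, and let $X_{n,\mu}$ be the number of spanning trees in a random planar graph with $n$ vertices and $\lfloor\mu n\rfloor$ edges. Then
$$
	\lim_{n\to\infty}\ex(X_{n,\mu})^{1/n}=\frac{1}{\lambda(\mu)}\,\min_{y>0}\frac{1}{\rho(y)\,y^{\mu}},
$$
where $\rho(y)$ is the analytic function defined in \eqref{eq:rho}.
\end{theorem}

The plan of the proof comes from Noy, Requil\'e and Ru\'e \cite{nrr}, who computed the expected number of perfect matchings in cubic planar graphs.
They count maps with a distinguished structure and split them according to whether the root edge belongs to it.
They then invert the connectivity decomposition to isolate the 3-connected maps, and use these to assemble graphs.
The two types of networks that we need for spanning trees were introduced in \cite{er}.

Two difficulties appear here that are absent from \cite{nrr}.
The numbers of vertices and edges are independent, so the 3-connected series has two variables.
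Moreover, the series are not algebraic, so their singularities cannot be located with discriminants.
We replace elimination by positivity.
The main point is a comparison between the Jacobian of the equations for graphs and that of the equations for maps (Lemma \ref{le:compare}).
It shows that the singularity always comes from the 3-connected components.
Numerical computation is used only for the decimal values of the constants.

Section \ref{sec:prelim} collects the combinatorial and analytic tools.
In Section \ref{sec:maps} we find the singular behaviour of Mullin's series.
In Section \ref{sec:graphs} we pass from maps to 3-connected maps, and from these to graphs.
The theorems are proved in Section \ref{sec:results}, and Section \ref{sec:final} contains some closing remarks.

%----------------------------------------------------
\section{Preliminaries}\label{sec:prelim}
%----------------------------------------------------

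Graphs are simple and labelled, and are counted by exponential generating functions.
A single edge is considered 2-connected.
Maps are planar, rooted at a directed edge, and may have loops and multiple edges.
By \cite{gn} and \cite{bgw}, the numbers of connected and of 2-connected planar graphs with $n$ vertices are asymptotically
\begin{equation}\label{eq:known}
	g_1\,n^{-7/2}\gamma_1^n\,n! \quad\hbox{and}\quad g_2\,n^{-7/2}\gamma_2^n\,n!,
\end{equation}
where $g_1,g_2>0$, $\gamma_1\approx 27.2269$ and $\gamma_2\approx 26.1841$.

A \emph{plane network} is obtained by deleting the root edge of a 2-connected map with at least two edges. The ends of that edge are the \emph{poles}.
A \emph{labelled network} is a connected simple graph with two ordered unlabelled poles, which becomes a 2-connected planar multigraph when an edge between the poles is added.
By \cite{tutte,ms} for maps and \cite{walsh} for graphs, every network is of exactly one of the following kinds, and its decomposition is unique.
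\begin{itemize}
	\item A single edge.
	\item \emph{Series}: a chain of at least two non-series networks.
	\item \emph{Parallel}: at least two non-parallel networks with the same poles. They are ordered in the plane case. In the labelled case they are unordered, and at most one of them is an edge.
	\item \emph{Polyhedral}: a 3-connected planar map (or graph) in which the root edge is deleted and every other edge is replaced with a network.
\end{itemize}

A network \emph{of type 1} is a network with a distinguished spanning tree.
A network \emph{of type 0} has a distinguished spanning forest with two components, each containing one pole.
Such a tree or forest restricts to a structure of type 0 or 1 on each part of the decomposition, since every component of the restriction contains a pole of that part.
Conversely, structures on the parts form a structure of a given type exactly when the parts of type 1, viewed as edges, do.

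We turn to the analytic tools, for which we refer to \cite{fs}.
We use freely Pringsheim's theorem: a series with non-negative coefficients is singular at its radius of convergence.
Given $R>0$, put $\xi=1-x/R$.
We say that $f(x)$ has a \emph{logarithmic expansion} at $R$ if it extends analytically to a sector $\{0<|\xi|<\epsilon,\ |\arg\xi|<3\pi/4\}$, where
\begin{equation}\label{eq:exp}
	f(x)=f_0+f_1\xi+f_2\xi^2+\kappa\,\xi^2\log\xi+O(\xi^3\log^2\xi).
\end{equation}

\begin{lemma}\label{le:transfer}
Let $f$ be a series with non-negative coefficients that converges for $|x|<R$, is analytic at every $x\ne R$ with $|x|=R$, and has a logarithmic expansion at $R$.
If $f''(R)=\infty$, then $[x^n]f(x)\sim k\,n^{-3}R^{-n}$ for some $k>0$.
\end{lemma}

\begin{proof}
The transfer theorem \cite[Theorem VI.3]{fs} gives $R^n[x^n]f(x)=-2\kappa n^{-3}+O(n^{-4}\log^2n)$.
If $\kappa$ were zero, then $f''(R)$ would be finite.
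\end{proof}

Let $w_0\in\mathbb{R}^2$, and let $Z(w)$ be real analytic near $w_0$, with $Z(w_0)=0$ and non-zero gradient.
A function is \emph{tame} at $w_0$ if it has the form $g(w,Z^2\log Z)$, with $g$ real analytic near $(w_0,0)$.
A tame function is $C^1$ on the side $Z\ge0$ and analytic along the curve $Z=0$.
Its derivative at $w_0$ is that of $g(w,0)$.

\begin{lemma}\label{le:invert}
Let $X$ and $Y$ be tame at $w_0$, with $X(w_0)=R>0$.
Assume that their Jacobian matrix at $w_0$ is invertible, and that $\partial Z/\partial X<0$ at $w_0$ in the coordinates $(X,Y)$.
Let $w(x)$ be a real curve, tending to $w_0$ as $x\uparrow R$, on which $Z>0$, $X=x$ and $Y=Y(w_0)$.
Then $f(w(x))$ has a logarithmic expansion at $R$ for every tame function $f$.
\end{lemma}

\begin{proof}
Treat $\zeta=Z^2\log Z$ as an independent variable.
By the implicit function theorem, the equations $X=x$, $Y=Y(w_0)$ have a unique local solution $w=W(\xi,\zeta)$, and it is analytic.
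By assumption, $Z(W(\xi,\zeta))=k\xi+O(\xi^2)+O(\zeta)$ with $k>0$.
It remains to solve
$$
	z=Z\big(W(\xi,z^2\log z)\big).
$$
For $\xi$ in a small sector as above, the disc $|z-k\xi|\le k|\xi|/2$ avoids the negative axis.
On this disc the right-hand side is $k\xi+O(\xi^2\log\xi)$, and its derivative in $z$ is $O(\xi\log\xi)$.
Hence it is a contraction of the disc.
Its fixed point is analytic in $\xi$ and satisfies
$$
	z=k\xi+O(\xi^2\log\xi),\qquad z^2\log z=k^2\xi^2(\log\xi+\log k)+O(\xi^3\log^2\xi).
$$
The function $Z(w(x))$ solves the same equation and tends to 0.
It is therefore asymptotic to $k\xi$, and so it equals the fixed point.
Thus $f(w(x))$ is an analytic function of $\xi$ and $z^2\log z$, and Taylor's formula gives \eqref{eq:exp}.
\end{proof}

%----------------------------------------------------
\section{Spanning trees in planar maps}\label{sec:maps}
%----------------------------------------------------

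Let $m_{ij}$ be the number of maps with a distinguished spanning tree, having $i$ edges in the tree and $j$ edges outside it.
Mullin \cite{mullin} proved that
$$
	m_{ij}=\binom{2i+2j}{2i}\mathrm{Cat}_i\,\mathrm{Cat}_j,
$$
where $\mathrm{Cat}_i$ is the $i$-th Catalan number. We define
$$
	M(s,t)=\sum_{i,j\ge0}m_{ij}s^it^j,\qquad F(s,t)=\sum_{i+j\ge1}\frac{m_{ij}}{i+j}s^it^j.
$$
Subscripts will denote partial derivatives.
A proportion $i/(i+j)$ of the rootings of a map lie in the tree.
Hence $sF_s$ counts the maps whose root edge is in the tree, $tF_t$ counts those whose root edge is not, and $M=1+sF_s+tF_t$.
This is the rerooting argument of \cite{nrr}, with two variables.

Put $u=2\sqrt s$, $v=2\sqrt t$ and $Z=1-u-v$.
Let $\omega_1,\omega_2$ be independent random variables with density $\frac2\pi\sqrt{1-\omega^2}$ on $[-1,1]$.
Their odd moments vanish and their even moments are $\mathrm{Cat}_i/4^i$, so that
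\begin{equation}\label{eq:integral}
	M=\ex\,\frac{1}{1-u\omega_1-v\omega_2},\qquad F=-2\,\ex\log(1-u\omega_1-v\omega_2).
\end{equation}
Both series converge for $Z>0$. We let
$$
	\D=\{(s,t)\colon s,t>0,\ Z\ge0\},\qquad \Gamma=\{(s,t)\in\D\colon Z=0\}.
$$

\begin{lemma}\label{le:F}
The functions $F$, $F_s$, $F_t$ and $M$ are tame at every point of $\Gamma$.
The series $M$ and its first derivatives converge on $\D$.
For $w\in\Gamma$, the second derivative of $M(\ell w)$ in $\ell$ is unbounded as $\ell\uparrow1$.
\end{lemma}

\begin{proof}
All the claims follow if we show that, near a point of $\Gamma$,
$$
	F=G+H\,Z^3\log Z,
$$
with $G$ and $H$ analytic and $H>0$.
Write $1-\omega_1=r\nu$ and $1-\omega_2=r(1-\nu)$.
Then $1-u\omega_1-v\omega_2=Z+rh$, where $h=u\nu+v(1-\nu)$.
The region $r>1$ gives an analytic contribution to $F$.
For $r\le1$, the joint density is $\frac4{\pi^2}\sqrt{\nu(1-\nu)}\,P'(r)\,dr\,d\nu$, where
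$$
	P(r)=\int_0^r z^2\sqrt{(2-z\nu)(2-z(1-\nu))}\,dz=\tfrac23r^3+O(r^4)
$$
is analytic for $|r|<2$.
Integration by parts shows that $\int_0^1\log(Z+rh)P'(r)\,dr$ equals
$$
	P(-Z/h)\log Z+\big(P(1)-P(-Z/h)\big)\log(Z+h)-\int_0^1\frac{P(r)-P(-Z/h)}{r+Z/h}\,dr.
$$
The last two terms are analytic in $(s,t)$, uniformly in $\nu\in[0,1]$.
Integrating over $\nu$ gives the required form, with $H=\frac{16}{3\pi^2}\int_0^1\sqrt{\nu(1-\nu)}\,h^{-3}d\nu>0$ on $\Gamma$.
\end{proof}

The values of $M$, $F_s$ and $F_t$ on $\Gamma$ are elementary.
Integrate over $\omega_2$ in \eqref{eq:integral}, using the identity $\ex(z-v\omega_2)^{-1}=2(z-\sqrt{z^2-v^2})/v^2$, and put $\omega_1=2r-1$.
For $u+v=1$ this gives $M=2(1-I_0)/v^2$ and $sF_s=-2u(I_1+u/4)/v^2$, where
$$
	I_k=\frac{16\sqrt u}{\pi}\int_0^1(2r-1)^k(1-r)\sqrt{r(1-ur)}\,dr.
$$
With $\theta=\arcsin\sqrt u$ we obtain
\begin{equation}\label{eq:elementary}
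\begin{aligned}
	M&=\frac{2}{u^2v^2}\left(u^2-\frac2\pi\Big((u-v)\theta+\sqrt{uv}\,\big(1-\tfrac43uv\big)\Big)\right),\\
	sF_s&=\frac{1}{u^2v^2}\left(-\frac{u^4}{2}+\frac1\pi\Big((5-12u+8u^2)\theta-\tfrac13\sqrt{uv}\,(15-26u+8u^2)\Big)\right).
\end{aligned}
\end{equation}

%----------------------------------------------------
\section{From maps to planar graphs}\label{sec:graphs}
%----------------------------------------------------

The link between maps and graphs is the series
$$
	K(\alpha,\beta)=\sum_G\frac{\tau(G)}{n!}\,\alpha^{n-1}\beta^{m-n+1}.
$$
The sum is over 3-connected planar graphs, and $n$ and $m$ are the numbers of vertices and edges of $G$.
Thus $\alpha$ marks the edges in the tree and $\beta$ marks the other edges.
By Euler's formula, every monomial $\alpha^i\beta^j$ of $K$ satisfies
\begin{equation}\label{eq:cone}
	i/2\le j\le2i.
\end{equation}

\subsection{From maps to 3-connected maps}

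Let $\alpha(a,b)$ and $\beta(a,b)$ count plane networks of types 1 and 0, respectively.
Here $a$ marks the edges in the distinguished tree or forest, and $b$ marks the other edges.

\begin{lemma}\label{le:eqmaps}
With the substitution $a=sM^2$, $b=tM^2$, we have
\begin{equation}\label{eq:Phi}
	\alpha=F_t/M^2-1,\qquad \beta=F_s/M^2-1,
\end{equation}
and
\begin{equation}\label{eq:maps}
\begin{aligned}
	a&=\frac{\alpha}{1+\alpha}+\frac{\alpha}{(1+\beta)^2}-\alpha-4K_\beta(\alpha,\beta),\\
	b&=\frac{\beta}{1+\beta}+\frac{\beta}{(1+\alpha)^2}-\beta-4K_\alpha(\alpha,\beta).
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{eq:K}
	4K(\alpha,\beta)=\frac{\alpha\beta}{1+\alpha}+\frac{\alpha\beta}{1+\beta}-\alpha\beta+F+M-1-2\log M.
\end{equation}
\end{lemma}

\begin{proof}
A map with at least one edge consists of the block containing the root, with an arbitrary map attached in each corner \cite{tutte}.
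There are two corners per edge, and a spanning tree is a choice of a spanning tree in each block.
Root blocks are counted by $a(1+\beta)$ if the root edge is in the tree, and by $b(1+\alpha)$ otherwise.
The terms $a$ and $b$ stand for the bridge and the loop.
Hence $sF_s=a(1+\beta)$ and $tF_t=b(1+\alpha)$, which is \eqref{eq:Phi}.

Let $N_1$ and $N_0$ count the non-series networks of each type.
A chain has type 1 if all its parts do, and type 0 if exactly one part has type 0.
So $1+\alpha=1/(1-N_1)$ and $\beta=N_0/(1-N_1)^2$, that is,
\begin{equation}\label{eq:series}
	N_1=\frac{\alpha}{1+\alpha},\qquad N_0=\frac{\beta}{(1+\alpha)^2}.
\end{equation}
For parallel composition the two types exchange roles.
The non-parallel networks of types 1 and 0 are therefore counted by $\alpha/(1+\beta)^2$ and $\beta/(1+\beta)$.
By Whitney's theorem, each edge of a 3-connected planar graph gives four rooted labelled maps.
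Hence the polyhedral networks of types 1 and 0 are counted by $4K_\beta$ and $4K_\alpha$.
Adding the four kinds of networks gives \eqref{eq:maps}.

Finally, let $\Pi=\frac{\alpha\beta}{1+\alpha}+\frac{\alpha\beta}{1+\beta}-\alpha\beta-4K$, so that \eqref{eq:maps} reads $d\Pi=a\,d\beta+b\,d\alpha$.
Differentiating $M-1=a(1+\beta)+b(1+\alpha)$, we get
$$
	dM=d\Pi+(1+\beta)\,da+(1+\alpha)\,db=d\Pi+dF+2(M-1)\frac{dM}{M}.
$$
Hence $\Pi=2\log M-(M-1)-F$, which is \eqref{eq:K}.
\end{proof}

We write $\Phi(s,t)=(\alpha,\beta)$ for the mapping \eqref{eq:Phi}.
Its components are series in $s$ and $t$ with non-negative coefficients.
The Jacobian matrix of the right-hand side of \eqref{eq:maps} is $\left(\begin{smallmatrix}D&-E_1\\-E_2&D\end{smallmatrix}\right)$, where
$$
	D=\frac1{(1+\alpha)^2}+\frac1{(1+\beta)^2}-1-4K_{\alpha\beta},\quad
	E_1=\frac{2\alpha}{(1+\beta)^3}+4K_{\beta\beta},\quad
	E_2=\frac{2\beta}{(1+\alpha)^3}+4K_{\alpha\alpha}.
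$$
The next lemma describes the domain of convergence of $K$.

\begin{lemma}\label{le:domain}
\begin{enumerate}
	\item[(i)] Let $w\in\D$. Then $K$ and its derivatives of order at most two converge at $\Phi(w)$, and at this point $D>0$ and $D^2>E_1E_2$. The Jacobian matrix of $\Phi$ at $w$ is invertible.
	\item[(ii)] Let $w\in\Gamma$. Then all third derivatives of $K$ diverge at $\Phi(w)$. In the coordinates $(\alpha,\beta)$ we have $\partial Z/\partial\alpha<0$ and $\partial Z/\partial\beta<0$ at $w$.
	\item[(iii)] $\Phi$ is a bijection from $\D$ to the set of points with positive coordinates at which $K$ converges.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The substitutions in the previous proof involve series with non-negative coefficients, and $M(w)<\infty$.
Hence $\alpha$ and $\beta$ converge at $w$, and so do $4K_\beta\le\alpha$ and $4K_\alpha\le\beta$.

Consider the ray $\ell w$, for $0<\ell<1$, and denote derivatives in $\ell$ by dots.
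By Lemma \ref{le:F}, the functions $\dot a,\dot b,\dot\alpha,\dot\beta$ have finite positive limits as $\ell\uparrow1$.
From \eqref{eq:maps},
$$
	\dot a=D\dot\alpha-E_1\dot\beta,\qquad \dot b=D\dot\beta-E_2\dot\alpha.
$$
It follows that the second derivatives of $K$ stay bounded, so they converge at $\Phi(w)$.
In the limit we have $D\dot\alpha>E_1\dot\beta$ and $D\dot\beta>E_2\dot\alpha$, which gives the two inequalities.

Define $\Theta(\alpha,\beta)=(a/M^2,b/M^2)$, where $a$ and $b$ are given by \eqref{eq:maps} and $M=1+a(1+\beta)+b(1+\alpha)$.
Then $\Theta\circ\Phi$ is the identity on $\D$, so $\Phi$ is injective.
The first derivatives of $\Theta$ and $\Phi$ have limits along the ray, so the Jacobian matrix of $\Phi$ at $w$ is invertible.

(ii) By \eqref{eq:cone}, the third derivatives of $K$ either all converge or all diverge at $\Phi(w)$.
Suppose that they converge.
Differentiating $\Theta(\Phi(\ell w))=\ell w$ twice, we find that $\ddot\alpha$ and $\ddot\beta$ are bounded as $\ell\uparrow1$.
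Then so is $\ddot M$, contrary to Lemma \ref{le:F}.

Write $\Phi(w)=(\alpha,\beta)$.
It follows that $K$ diverges at $(\alpha e^{h_1},\beta e^{h_2})$ whenever there is $\epsilon>0$ such that $ih_1+jh_2\ge\epsilon(i+j)$ for all $(i,j)$ satisfying \eqref{eq:cone}.
The vectors $(h_1,h_2)$ with this property form an open cone, which contains every non-zero vector with $h_1,h_2\ge0$.
Since $K$ converges along $\Phi(\Gamma)$, the tangent vector to this curve has one positive and one negative component.
Hence $\partial Z/\partial\alpha$ and $\partial Z/\partial\beta$ are non-zero and have the same sign.
The sign is negative, because along the ray $Z$ decreases while $\alpha$ and $\beta$ increase.

(iii) Only surjectivity remains.
Suppose that $K$ converges at $(\alpha,\beta)$.
Near the origin $\Phi(s,t)=(s(1+\cdots),t(1+\cdots))$, so $(\ell\alpha,\ell\beta)\in\Phi(\D\setminus\Gamma)$ for small $\ell>0$.
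Let $\ell^*\le1$ be maximal such that this holds for all $\ell<\ell^*$.
Let $w^*$ be a limit point of the preimages as $\ell\uparrow\ell^*$.

We claim that $w^*\in\D$.
Bundles of parallel edges show that the second component of $\Phi$ is at least $\sum_{k\ge1}b^k$.
Moreover $b\ge tM(0,t)^2$, which tends to 1 as $t\to1/4$.
Hence $w^*\ne(0,1/4)$, and by symmetry $w^*\ne(1/4,0)$.
So $\Phi$ is continuous at $w^*$, and $\Phi(w^*)=(\ell^*\alpha,\ell^*\beta)$.
Since $\Phi$ maps the axes to the axes, the claim follows.

If $\ell^*<1$, then $w^*\notin\Gamma$ by (ii).
By (i), $\Phi$ is then open at $w^*$, contrary to the maximality of $\ell^*$.
Hence $(\alpha,\beta)=\Phi(w^*)$.
\end{proof}

\subsection{From 3-connected maps to planar graphs}

Let $B(x,y)$ and $C(x,y)$ count 2-connected and connected planar graphs with a distinguished spanning tree, where $x$ marks vertices and $y$ marks edges.
We put $C^\bullet=xC_x$.
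Let $U(x,y)/x$ and $V(x,y)$ count labelled networks of types 1 and 0, where $x$ marks the vertices other than the poles.
With this normalization, the exponent of $x$ in both $U$ and $V$ is the number of edges in the distinguished tree or forest.
We define
\begin{equation}\label{eq:pq}
\begin{aligned}
	p(\alpha,\beta)&=\frac{\alpha}{1+\beta}-\frac{\alpha^2}{1+\alpha}-2K_\beta(\alpha,\beta),\\
	q(\alpha,\beta)&=\log(1+\beta)-\beta+\frac{\beta}{(1+\alpha)^2}-2K_\alpha(\alpha,\beta).
\end{aligned}
\end{equation}

\begin{lemma}\label{le:eqgraphs}
The series $U$ and $V$ satisfy
\begin{equation}\label{eq:graphs}
	p(U,V)=\frac{xy}{1+y},\qquad q(U,V)=\log(1+y).
\end{equation}
Writing $p$ and $q$ for these two quantities, we have
\begin{align}
	xB_x-B&=\tfrac12\,xp\,(1+V),\label{eq:rootedB}\\
	B_x&=p(1+V)+\frac U2\big(q-\log(1+V)\big)+\frac{U^2V}{2(1+U)}+K(U,V),\label{eq:Bx}\\
	C^\bullet&=x\exp\big(B_x(C^\bullet,y)\big).\label{eq:C}
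\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{eq:series} holds for labelled networks too.
The polyhedral networks are now counted by $2K_\beta$ and $2K_\alpha$, because there is no choice of embedding.
Hence the networks that are series or polyhedral are counted by
$$
	W_1=\frac{U^2}{1+U}+2K_\beta(U,V),\qquad W_0=V-\frac{V}{(1+U)^2}+2K_\alpha(U,V).
$$
A network is a non-empty parallel composition of a set of these and at most one edge.
It has type 0 if all its parts do, and type 1 if exactly one part has type 1. Therefore
$$
	1+V=(1+y)e^{W_0},\qquad U=e^{W_0}\big(xy+(1+y)W_1\big),
$$
which is \eqref{eq:graphs}.

A spanning tree on $n$ vertices has $n-1$ edges.
So $2(xB_x-B)$ counts 2-connected graphs rooted at a directed edge of the tree.
Removing the root edge shows that this series equals $x^2ye^{W_0}$, which proves \eqref{eq:rootedB}.

Let $\Psi=U\log(1+V)-U^2V/(1+U)-2K(U,V)$, so that $d\Psi=p\,dV+q\,dU$.
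Both $2B/x$ and $p(1+V)+qU-\Psi$ vanish at $x=0$, and both have derivative $(1+V)y/(1+y)$ in $x$.
Hence they are equal, and \eqref{eq:Bx} follows from \eqref{eq:rootedB}.

Finally, \eqref{eq:C} is the usual decomposition into blocks, which applies since $\tau$ is multiplicative over blocks.
\end{proof}

We now compare the equations for graphs with those for maps.

\begin{lemma}\label{le:compare}
At every point of $\Phi(\D)$, the Jacobian matrix of $(p,q)$ is invertible, and in the coordinates $(p,q)$ we have
$$
	\frac{\partial\alpha}{\partial p}>0,\qquad 0<\frac{\partial\beta}{\partial p}<\frac{(1+\beta)^2}{\alpha}.
$$
In addition, the derivative of $q\circ\Phi$ along $\Gamma$ never vanishes.
\end{lemma}

\begin{proof}
The Jacobian matrix is $\left(\begin{smallmatrix}D'&-E_1'\\-E_2'&D'\end{smallmatrix}\right)$, where
$$
	D'=\frac1{(1+\alpha)^2}+\frac1{1+\beta}-1-2K_{\alpha\beta},\quad
	E_1'=\frac{\alpha}{(1+\beta)^2}+2K_{\beta\beta},\quad
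	E_2'=\frac{2\beta}{(1+\alpha)^3}+2K_{\alpha\alpha}.
$$
Since $D\le(1+\beta)^{-2}$, we have
$$
	D'\ge D+\frac{\beta}{(1+\beta)^2}\ge(1+\beta)D,\qquad E_1'\le\frac{1+\beta}{2}E_1,\qquad E_2'\le E_2.
$$
By Lemma \ref{le:domain}(i), it follows that $D'>0$ and
$$
	D'^2>(1+\beta)^2E_1E_2\ge2E_1'E_2'.
$$
Hence the determinant $\Delta=D'^2-E_1'E_2'$ is larger than $E_1'E_2'>0$.
Then $\partial\alpha/\partial p=D'/\Delta>0$, and $\partial\beta/\partial p=E_2'/\Delta$ lies between 0 and $1/E_1'\le(1+\beta)^2/\alpha$.

For the last claim, note that $dq=-E_2'\,d\alpha+D'\,d\beta$.
Along $\Phi(\Gamma)$, the differentials $d\alpha$ and $d\beta$ have opposite signs by Lemma \ref{le:domain}(ii).
\end{proof}

%----------------------------------------------------
\section{Proofs of the main results}\label{sec:results}
%----------------------------------------------------

Throughout this section $y>0$ is fixed, and we often omit it from the notation.
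We first locate the singularity of the network series.

\begin{lemma}\label{le:R}
There is a unique point $w_0\in\Gamma$ such that $q(\Phi(w_0))=\log(1+y)$. Put
$$
	R=R(y)=\frac{1+y}{y}\,p(\Phi(w_0)).
$$
Then $U$ and $V$ converge for $|x|\le R$, and $(U(R),V(R))=\Phi(w_0)$.
They are analytic at every $x\ne R$ with $|x|=R$.
Moreover, $R\,B_{xx}(R)<1$.
\end{lemma}

\begin{proof}
For the moment, let $R$ denote the smaller of the radii of convergence of $U$ and $V$.
It is positive, by \eqref{eq:known} and because a planar graph on $n$ vertices has at most $2^{3n}$ spanning trees.
For $0<x<R$ we have $2K_\alpha(U,V)\le V<\infty$, so $(U,V)\in\Phi(\D)$ by Lemma \ref{le:domain}(iii).
The inequality $D>0$ gives
$$
	1-\frac1{(1+U)^2}<\frac1{(1+V)^2}.
$$
Since $V\ge y$, this bounds $U$. It also gives $V-V/(1+U)^2<1/4$.
From \eqref{eq:maps} we get $4K_\alpha(U,V)<1$, so the second equation in \eqref{eq:graphs} bounds $V$.
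Furthermore, \eqref{eq:pq} implies
\begin{equation}\label{eq:pbound}
	\frac{xy}{1+y}=p\le\frac{U}{(1+U)(1+V)}<1.
\end{equation}
Thus $R$ is finite, and $U$, $V$ and $K_\alpha(U,V)$ converge at $x=R$.
So $(U(R),V(R))=\Phi(w_0)$ for some $w_0\in\D$.

Suppose that $w_0\notin\Gamma$.
Then $K$ is analytic at $\Phi(w_0)$.
By Lemma \ref{le:compare} and the implicit function theorem, $U$ and $V$ are analytic at $R$, contrary to Pringsheim's theorem.
Hence $w_0\in\Gamma$.
The equations for $w_0$ and $R$ now follow from \eqref{eq:graphs}, and $w_0$ is unique by Lemma \ref{le:compare}.

Next let $|x|=R$ and $x\ne R$.
Both $U$ and $V$ have two consecutive positive coefficients, so $|U(x)|<U(R)$ and $|V(x)|<V(R)$.
Hence $K$ is analytic at $(U(x),V(x))$.
Also $1+U(x)$ and $1+V(x)$ are non-zero, because their reciprocals $1-N_1$ and $e^{-W_0}/(1+y)$ converge on the closed disc.

It remains to check that the Jacobian matrix $J$ of $(p,q)$ at $(U(x),V(x))$ is invertible.
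Differentiating \eqref{eq:graphs} gives the identity of series in $x$
$$
	J\begin{pmatrix}U_x&U_y\\V_x&V_y\end{pmatrix}=\begin{pmatrix}y/(1+y)&x/(1+y)^2\\0&1/(1+y)\end{pmatrix}.
$$
By Lemma \ref{le:compare}, the four partial derivatives of $U$ and $V$ continue analytically along $(0,R)$ and stay bounded.
They have non-negative coefficients, so they converge on the closed disc.
The identity therefore holds on that disc, and its right-hand side is invertible.
So $J$ is invertible, and $U$ and $V$ are analytic at $x$.

Finally, we differentiate \eqref{eq:rootedB} and apply Lemma \ref{le:compare} and \eqref{eq:pbound}.
For $0<x<R$ we get
$$
	xB_{xx}=p(1+V)+\frac{p^2}{2}\,\frac{\partial\beta}{\partial p}
	\le\frac{U}{1+U}+\frac{U}{2(1+U)^2}\le1-\frac{1}{2(1+U)}.
$$
Letting $x\uparrow R$ concludes the proof.
\end{proof}

By Lemmas \ref{le:F} and \ref{le:eqmaps}, the quantities $\alpha$, $\beta$, $K$, $K_\alpha$ and $K_\beta$, regarded as functions of $w=(s,t)$, are tame at $w_0$.
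Hence so are $p\circ\Phi$, $q\circ\Phi$ and the right-hand side of \eqref{eq:Bx} evaluated at $(U,V)=\Phi(w)$.
We denote the last function by $\mathcal{B}(w)$.

\paragraph{Proof of Theorem \ref{th:blocks}.}
We apply Lemma \ref{le:invert} with
$$
	X=\frac{1+y}{y}\,p\circ\Phi,\qquad Y=q\circ\Phi,\qquad w(x)=\Theta(U(x),V(x)).
$$
The Jacobian matrix of $(X,Y)$ is invertible by Lemmas \ref{le:domain}(i) and \ref{le:compare}.
Both $\alpha$ and $\beta$ increase with $p$, so $\partial Z/\partial X<0$ by Lemma \ref{le:domain}(ii).
For $x<R$ the point $(U(x),V(x))$ is smaller than $\Phi(w_0)$ in both coordinates, so $Z(w(x))>0$.
It follows that $V$ has a logarithmic expansion at $R$.

The coefficients of $V$ dominate those of $2K_\alpha(U,V)$.
Hence $V''\ge2K_{\alpha\alpha\alpha}(U,V)\,U'^2$, and $V''(R)=\infty$ by Lemma \ref{le:domain}(ii).
Lemmas \ref{le:transfer} and \ref{le:R} give $[x^n]V\sim k\,n^{-3}R^{-n}$.
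By \eqref{eq:rootedB},
\begin{equation}\label{eq:bn}
	[x^n]B(x,y)\sim k_2(y)\,n^{-4}R(y)^{-n},\qquad k_2(y)>0.
\end{equation}
We set $y=1$ and divide by the second estimate in \eqref{eq:known}.
The theorem follows with $\delta=1/(\gamma_2R(1))$. \qed

\paragraph{Proof of Theorem \ref{th:connected}.}
By \eqref{eq:C}, the series $C^\bullet$ is the inverse of $\psi(z)=z\exp(-B_x(z))$.
Lemma \ref{le:R} shows that $\psi'>0$ on $[0,R]$. Put
\begin{equation}\label{eq:rho}
	\rho=\rho(y)=\psi(R)=R(y)\,e^{-\mathcal{B}(w_0)}.
\end{equation}
Then $C^\bullet$ is analytic along $[0,\rho)$.
So it converges for $|x|\le\rho$, and $C^\bullet(\rho)=R$.
If $|x|=\rho$ and $x\ne\rho$, then $|C^\bullet(x)|<R$ and $|C^\bullet B_{xx}(C^\bullet)|<1$.
Hence $C^\bullet$ is analytic at $x$.

Let $X$, $Y$ and $w(\cdot)$ be as in the previous proof.
We apply Lemma \ref{le:invert} to the pair $(Xe^{-\mathcal{B}},Y)$, along the curve $w(C^\bullet(x))$.
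For fixed $Y$, the derivative of $Xe^{-\mathcal{B}}$ with respect to $X$ at $w_0$ is $\psi'(R)>0$, so the hypotheses still hold.
The value of $X$ on this curve is $C^\bullet(x)$, which therefore has a logarithmic expansion at $\rho$.
By \eqref{eq:bn} we have $B_{xxx}(R)=\infty$, so \eqref{eq:C} shows that the second derivative of $C^\bullet$ is infinite at $\rho$.
Lemma \ref{le:transfer} gives
\begin{equation}\label{eq:cn}
	[x^n]C(x,y)\sim k_1(y)\,n^{-4}\rho(y)^{-n},\qquad k_1(y)>0.
\end{equation}
We set $y=1$ and divide by the first estimate in \eqref{eq:known}.
The theorem follows with $\gamma=1/(\gamma_1\rho(1))$. \qed

\paragraph{Proof of Theorem \ref{th:density}.}
By Lemma \ref{le:compare}, the point $w_0$ depends analytically on $y$, and hence so does $\rho$.
Let $c_{n,m}=[x^ny^m]C$. By \eqref{eq:cn},
$$
	\varphi(z):=-\log\rho(e^z)=\lim_{n\to\infty}\frac1n\log\sum_mc_{n,m}e^{zm}.
$$
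So $\varphi$ is convex and analytic, and $1\le\varphi'\le3$.
Trees and triangulations show that $\varphi(z)\ge\max(z,3z)$.
Hence $\varphi'$ takes every value in $(1,3)$.
The function $I(\mu)=\min_z(\varphi(z)-\mu z)$ is thus well defined on $(1,3)$, and it is continuous because it is concave.

Let $m=\lfloor\mu n\rfloor$. We must show that $c_{n,m}=e^{nI(\mu)+o(n)}$.
The upper bound is immediate.
For the lower bound, take $1<\mu'<\mu$ and $z$ with $\varphi'(z)=\mu'$.
By Chernoff's bound, the weights $c_{n,j}e^{zj}$ are concentrated on $j=(\mu'+o(1))n$.
Hence $c_{n,j}\ge e^{nI(\mu')-o(n)}$ for one such $j$.

A planar graph with $i$ edges has at least $3n-6-i$ non-edges that can be added without destroying planarity.
Adding one and keeping the tree, we obtain each graph with a distinguished tree at most $3n$ times.
So $c_{n,i+1}\ge\frac{3-\mu}{4}\,c_{n,i}$ for all $i<m$, when $n$ is large. Therefore
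$$
	\liminf_{n\to\infty}\frac1n\log c_{n,m}\ge I(\mu')+(\mu-\mu')\log\frac{3-\mu}{4},
$$
and we let $\mu'\uparrow\mu$. \qed

\paragraph{Numerical values.}
Eliminating $K_\alpha$ and $K_\beta$ from \eqref{eq:maps} and \eqref{eq:pq}, we get
$$
	p=\frac\alpha2\left(\frac1{1+\alpha}-\frac{\beta^2}{(1+\beta)^2}\right)+\frac a2,\qquad
	q=\log(1+\beta)-\frac\beta2\left(1+\frac1{1+\beta}-\frac1{(1+\alpha)^2}\right)+\frac b2.
$$
By \eqref{eq:elementary} and \eqref{eq:Phi}, these are elementary functions of $u$ on $\Gamma$.
The equation $q=\log2$ has the solution $u\approx0.068770$, at which $\alpha\approx0.0118565$ and $\beta\approx1.05188$.
Hence $R(1)=2p\approx0.0112517$.
The term $K$ in \eqref{eq:Bx} is given by \eqref{eq:K}, but to this precision it is enough to use $0<K\le\alpha K_\alpha/3<2.2\cdot10^{-6}$.
We obtain
$$
	1/R(1)\approx88.876,\qquad 1/\rho(1)\approx89.901,\qquad \delta\approx3.3943,\qquad \gamma\approx3.3019.
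$$

As a check on the equations, for $y=1$ they give $V=1+4x+38x^2+\frac{2258}{3}x^3+\cdots$.
For $n=2,3,4,5$, the total number of spanning trees is then $1,3,76,5645$ in 2-connected planar graphs, and $1,6,128,7875$ in connected ones.
The last number equals $5^3(2^6-1)$, as it should, since $K_5$ is the only non-planar graph on five vertices.

%----------------------------------------------------
\section{Concluding remarks}\label{sec:final}
%----------------------------------------------------

For 3-connected graphs, Equation \eqref{eq:K} gives the exact generating function and Lemma \ref{le:domain} gives its domain of convergence.
For example, the number of 3-connected maps with $m$ edges has growth constant 4 \cite{tutte}.
Taking $u=v=1/2$ in \eqref{eq:elementary}, we find that the expected number $e_m$ of spanning trees in such a map satisfies
$$
	\limsup_{m\to\infty}e_m^{1/m}=\frac{2(3\pi-8)^2}{192\pi-9\pi^2-512}\approx1.7208.
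$$
We expect a factor $m^{-1/2}$ here too, but we have not proved it.
One would have to exclude non-real singularities of $K$ on the boundary of its domain.
In Theorems \ref{th:connected} and \ref{th:blocks} this is unnecessary, because the substitution of $U$ and $V$ keeps us away from those points.

The expectation in Theorem \ref{th:connected} is not the typical value.
When graphs are weighted by $\tau$, the proof of Theorem \ref{th:density} shows that the number of edges is concentrated, with exponentially small tails, around $\varphi'(0)n$.
Numerically $\varphi'(0)\approx2.42$, whereas a uniform connected planar graph has about $2.21n$ edges \cite{gn}.
By Markov's inequality, $X_n$ is therefore exponentially smaller than $\ex(X_n)$ with probability tending to 1.
Our method does not give the typical growth rate of $X_n$, nor its higher moments.
For the latter one would need to count maps with several distinguished spanning trees.

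%----------------------------------------------------
\end{document}
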